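\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[text={5.5in,9.5in},centering]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Diff}{Diff}

\title[An elementary proof of robust synchronization]{An elementary proof of robust synchronization in minimal iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homburg proved that every compact manifold carries a $C^1$ open set of iterated function systems of $C^2$ diffeomorphisms that are minimal, have a unique stationary measure with negative fiber Lyapunov exponents, and synchronize. We give a short proof of this theorem. We use generators that nearly collapse a coordinate ball while their Lipschitz constants stay bounded, with every two points lying in a common ball. Synchronization, negative exponents and uniqueness of the stationary measure then follow from a single geometric series. The proof works for $C^1$ diffeomorphisms and gives an exponential rate.

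\noindent MSC 37C05, 37H15
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected smooth manifold of positive dimension, without boundary, and let $d$ be a Riemannian distance on it. We study random compositions of diffeomorphisms $f_0,\ldots,f_k$ of $M$, drawn independently with probabilities $p_0,\ldots,p_k$. Two properties are of interest:
\begin{enumerate}[label=(\roman*)]
\item minimality: any point can be steered along a dense orbit;
\item synchronization: orbits driven by the same random sequence typically approach each other.
\end{enumerate}
On the circle, synchronization in minimal systems goes back to Antonov \cite{ant}, see also \cite{klenal,mal}. Homburg \cite{hom} showed that on every $M$ the two properties can hold together and persist under perturbation. Our aim is a simpler proof of his theorem.

An example with noninvertible maps shows the idea. Take three arcs of the circle with disjoint complements, and for each arc a smooth circle map that collapses it to a point. Any two points share an arc. Two orbits thus merge at each step with a probability bounded away from zero, and so they merge almost surely. Now replace the three maps by $C^1$ close diffeomorphisms. Merging becomes contraction by a factor as small as we like, while expansion remains bounded, so contraction still dominates. By compactness, the same can be done on $M$ with coordinate balls for arcs.

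\subsection{Minimality and stationary measures}

We identify an iterated function system with its tuple of generators $\mathcal F=(f_0,\ldots,f_k)\in\Diff^1(M)^{k+1}$, and use the $C^1$ topology on tuples. For $\omega\in\Sigma^+=\{0,\ldots,k\}^{\mathbb N}$ put
\[
f^0_\omega=\mathrm{id},\qquad f^n_\omega=f_{\omega_{n-1}}\circ\cdots\circ f_{\omega_0}.
\]
Positive probabilities $p_0,\ldots,p_k$ define a Bernoulli measure $\nu^+$ on $\Sigma^+$.

\begin{definition}
The system $\mathcal F$ is minimal if for each $x\in M$ there is $\omega\in\Sigma^+$ such that $\{f^n_\omega(x): n\ge0\}$ is dense in $M$.
\end{definition}

\begin{definition}
A probability measure $m$ on $M$ is stationary if $m=\sum_i p_i(f_i)_*m$. Equivalently, $\nu^+\times m$ is invariant for $F^+(\omega,x)=(\sigma\omega,f_{\omega_0}(x))$, where $\sigma$ is the shift. It is ergodic if $\nu^+\times m$ is ergodic for $F^+$.
\end{definition}

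Stationary measures exist, and each is an average of ergodic ones \cite[Chapter~5]{via}. In particular, a unique stationary measure is ergodic. Every generator maps the support of a stationary measure into itself, so for a minimal system this support is $M$. The fiber Lyapunov exponents of an ergodic $m$ are the values of $\lim_{n\to\infty}\frac1n\ln\|Df^n_\omega(x)v\|$, $v\neq0$, at $(\nu^+\times m)$-typical points $(\omega,x)$.

\subsection{Robust synchronization}

\begin{theorem}\label{t:main}
There is $k\ge1$ such that, for any positive probabilities $p_0,\ldots,p_k$, there is an open set $\mathcal U\subset\Diff^1(M)^{k+1}$ that contains a tuple of $C^\infty$ diffeomorphisms and in which every $\mathcal F$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item\label{i:min} $\mathcal F$ is minimal;
\item\label{i:erg} $\mathcal F$ has an ergodic stationary measure $m$ of full support;
\item\label{i:basin} $f_0$ has an attracting fixed point $Q_0$ whose basin satisfies $m(W^s(Q_0))>1/2$;
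\item\label{i:neg} all fiber Lyapunov exponents of $m$ are negative.
\end{enumerate}
Moreover, for every $\mathcal F\in\mathcal U$:
\begin{enumerate}[label=(\arabic*)]
\item\label{i:sync} for $\nu^+$-almost every $\omega$ there is an open and dense set $W(\omega)\subset M$ with
\[
\lim_{n\to\infty}d(f^n_\omega(x),f^n_\omega(y))=0\quad\text{for all }x,y\in W(\omega);
\]
\item\label{i:uniq} $m$ is the only stationary measure.
\end{enumerate}
The convergence in \ref{i:sync} is exponentially fast.
\end{theorem}

Restricting $\mathcal U$ to tuples of $C^2$ diffeomorphisms gives \cite[Theorem~1.1]{hom}.

The proof in \cite{hom} has two parts. The first constructs systems with \ref{i:min}--\ref{i:neg}. It starts from the robustly minimal pairs of \cite{homnas}, which involve Morse--Smale diffeomorphisms. It obtains \ref{i:neg} by a limit argument for stationary measures, and \ref{i:basin} by transversality of stratifications and a combinatorial estimate. The second part deduces \ref{i:sync} and \ref{i:uniq} from Pesin theory and the atomicity of conditional measures on the natural extension.

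For the second part one can now turn to general results of Newman \cite{new}, Malicet \cite{mal}, Gelfert and Salcedo \cite{gelsal2}, and Barrientos and Malicet \cite{barmal,barmal2}. These lead from negative exponents to local contraction, also without $C^2$ regularity, and from local contraction and proximality to synchronization and contraction on average. One must still construct systems that meet their hypotheses, and we know of no treatment of the first part other than the one in \cite{hom}.

We go in the opposite direction and build contraction on average into the generators, for all pairs of points and in a single step. This shortens the construction and removes the need to pass from local to global contraction. None of the results just mentioned is used. The proof needs a cutoff function, compactness and elementary integration. We do not try to keep $k$ small. The argument of \cite{hom} works for $k>2\dim M$, and for $k=1$ on surfaces; these bounds are not part of the theorem, and we do not recover them.

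Several of our ingredients are known. Flattening a generator on a ball is the device by which Homburg makes exponents negative \cite[Section~2.1]{hom}; he applies it to one small ball. Contraction on average and the use of a small power of the distance are classical, see Kaijser \cite{kai}, Le Page \cite{lep}, Barnsley and Elton \cite{barelt}, and more recently \cite{gelsal1}. Robustly minimal systems on all compact manifolds were found in \cite{ghs}, and our proof of their existence condenses an argument from \cite[Section~3]{bfms} that is credited there to \cite{bbd}. What we add is the choice of the balls. They are so large that every pair of points lies in one of them, which gives \ref{i:neg}, \ref{i:sync} and \ref{i:uniq} together. They also have a common center, which gives \ref{i:basin}.

In \cite{hom} the theorem is also applied as a criterion, saying that \ref{i:min}--\ref{i:neg} imply \ref{i:sync} and \ref{i:uniq} for any system. Theorem~\ref{t:main} does not depend on this implication, but we give a short proof of it in Section~\ref{s:criterion}.

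\subsection{Invariant graphs for skew product systems}

Let $\nu$ be the Bernoulli measure on $\Sigma=\{0,\ldots,k\}^{\mathbb Z}$, and define $F$ on $\Sigma\times M$ by the same formula as $F^+$. Our estimate also produces the attracting invariant graph of \cite{hom}.

\begin{proposition}\label{p:graph}
For $\mathcal F\in\mathcal U$ there is a measurable map $X:\Sigma\to M$ such that, $\nu$-almost surely,
\[
X(\sigma\omega)=f_{\omega_0}(X(\omega)),\qquad (f^n_{\sigma^{-n}\omega})_*m\to\delta_{X(\omega)},
\]
and $d(f^n_\omega(x),X(\sigma^n\omega))\to0$ for all $x\in W(\omega)$. The $F$-invariant measure $\mu$ obtained by lifting $\nu$ to the graph of $X$ has full support.
\end{proposition}

\section{Proofs}

The steps are arranged as follows:
\begin{description}
\item[{\rm 2.1}] diffeomorphisms that nearly collapse a ball;
\item[{\rm 2.2}] robust minimality;
\item[{\rm 2.3}] the definition of $\mathcal U$, with items \ref{i:min} and \ref{i:basin};
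\item[{\rm 2.4}] the contraction estimate, with the remaining items of Theorem~\ref{t:main};
\item[{\rm 2.5}] the invariant graph (Proposition~\ref{p:graph}).
\end{description}

We write $B(x,r)$ for an open ball and $\Lip(f|E)$ for the Lipschitz constant, with respect to $d$, of $f$ restricted to a set $E\subset M$, which need not be connected. For $E=M$ it is $\Lip(f)=\max\|Df\|$. Any condition $\Lip(f|E)<c$ is open in $\Diff^1(M)$. Indeed,
\[
\Lip(\tilde f|E)\le\Lip(\tilde f\circ f^{-1})\,\Lip(f|E),
\]
and the first factor tends to $1$ as $\tilde f\to f$.

\subsection{Nearly collapsing a ball}

\begin{lemma}\label{l:collapse}
For any $q,x,y\in M$ there are an open set $U$ containing these points, a constant $L$, and smooth diffeomorphisms $g_s$ of $M$, $0<s\le1$, with
\[
g_s(q)=q,\qquad \Lip(g_s)\le L,\qquad \Lip(g_s|U)\le Ls.
\]
\end{lemma}

\begin{proof}
The three points lie in the image of a smooth embedding $\phi:\mathbb R^{\dim M}\to M$. On the circle, omit a fourth point. In higher dimensions, move the points into a given chart one at a time, by diffeomorphisms that fix the other points. This is possible because the complement of a finite set is connected, and the compactly supported diffeomorphisms of a connected manifold act transitively (their orbits are open). After an affine change of coordinates, $\phi(0)=q$ and $x,y\in U=\phi(\{|u|<1\})$.

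Let $\beta$ be a smooth nondecreasing function that is $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Set
\[
G_s(u)=\bigl(s+(1-s)\beta(|u|)\bigr)\,u .
\]
This map equals $su$ for $|u|\le1$ and $u$ for $|u|\ge2$. It preserves each ray from the origin and has derivative at least $s$ along it. So it is a diffeomorphism for $s>0$. Let $g_s$ be $\phi\circ G_s\circ\phi^{-1}$, extended by the identity to $M$. The first bound holds because $(s,z)\mapsto g_s(z)$ is smooth on the compact set $[0,1]\times M$. The second holds because $\phi$ is bi-Lipschitz on the closed unit ball.
\end{proof}

\subsection{Minimality}

\begin{lemma}\label{l:minimal}
For some $l\ge1$ there is a tuple $(h_1,\ldots,h_l)$ of smooth diffeomorphisms with an open neighborhood $\mathcal V\subset\Diff^1(M)^l$ consisting of minimal systems.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:collapse}, each point is fixed by a smooth diffeomorphism with Lipschitz constant less than $1/2$ near that point. Compactness of $M$ gives smooth diffeomorphisms $h_j$, points $y_j$ and radii $r_j>0$, $1\le j\le l'$, such that
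\begin{enumerate}[label=(\alph*)]
\item $\Lip(h_j|B(y_j,2r_j))<1/2$ for $j\le l'$;
\item for each $y\in M$ there is $j\le l'$ with $d(h_j^{-1}(y),y_j)<r_j$.
\end{enumerate}
Let $r=\min r_j$. Any point can be mapped to any other by a smooth diffeomorphism. By compactness of $M\times M$ we can therefore add $h_{l'+1},\ldots,h_l$ so that
\begin{enumerate}[label=(\alph*),start=3]
\item for all $x,y\in M$ there is $j\le l$ with $d(h_j(x),y)<r$.
\end{enumerate}
Keep $y_j$, $r_j$ fixed and let $\mathcal V$ be the set of tuples satisfying (a)--(c). It is open, since (a) is open and (b), (c) are strict inequalities over compact sets.

Take any tuple in $\mathcal V$, again written $(h_j)$. Let $A$ be the set of images of a given point under all finite compositions, and put $\rho=\max_{y\in M}d(y,A)$. By (c), $\rho<r$. Given $y$, take $j$ from (b) and $z\in\overline A$ with $d(z,h_j^{-1}(y))\le\rho$. Both $z$ and $h_j^{-1}(y)$ lie in $B(y_j,2r_j)$, so $d(h_j(z),y)\le\rho/2$. As $h_j(z)\in\overline A$, we get $\rho\le\rho/2$. Thus $A$ is dense. Any point can hence be steered into any nonempty open set, and visiting the members of a countable base in turn yields a dense orbit.
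\end{proof}

\subsection{The open set}

Fix $q\in M$. Lemma~\ref{l:collapse} and compactness of $M\times M$ give open neighborhoods $U_1,\ldots,U_N$ of $q$, with associated families $g_{1,s},\ldots,g_{N,s}$ fixing $q$, such that the sets $U_a\times U_a$ cover $M\times M$. By the Lebesgue number lemma there is $\delta>0$ such that
\begin{equation}\label{e:cover}
\text{for all $x,y\in M$, some $U_a$ contains } B(x,\delta)\cup B(y,\delta).
\end{equation}
Decrease $\delta$ so that the closed ball $K$ of radius $\delta$ around $q$ lies in every $U_a$. Fix $L>1$ strictly larger than all the numbers $\Lip(g_{a,s})$ and $\Lip(h_j)$, with $h_1,\ldots,h_l$ the smooth maps from Lemma~\ref{l:minimal}.

We will repeat each $g_{a,s}$ often enough for it to outweigh all the $h_j$ together. Put $k=l+N(l+1)$ and let positive probabilities $p_0,\ldots,p_k$ be given. Let $J$ consist of $l$ indices from $\{1,\ldots,k\}$ with the smallest probabilities. Divide the rest of $\{1,\ldots,k\}$ into sets $I_1,\ldots,I_N$ of size $l+1$, and add the index $0$ to $I_1$. Then
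\[
\eta:=\sum_{i\in J}p_i\;<\;p:=\min_a\sum_{i\in I_a}p_i .
\]
Choose $\alpha>0$ so small that $(1-p)L^\alpha<1$, and then $\varepsilon\in(0,1)$ so small that
\begin{equation}\label{e:lambda}
\lambda:=(1-p)L^\alpha+p\,\varepsilon^\alpha<1,\qquad \varepsilon\diam M\le\delta/2 .
\end{equation}
Define $\mathcal U$ as the set of tuples $(f_0,\ldots,f_k)$ with
\begin{enumerate}[label=(U\arabic*)]
\item\label{u:1} $(f_i)_{i\in J}\in\mathcal V$;
\item\label{u:2} $\Lip(f_i)<L$ for all $i$;
\item\label{u:3} $\Lip(f_i|U_a)<\varepsilon$ and $d(f_i(q),q)<\delta/2$ for all $a$ and all $i\in I_a$.
\end{enumerate}
This set is open. For small $s$ it contains the smooth tuple with $h_1,\ldots,h_l$ at the indices in $J$ and $g_{a,s}$ at the indices in $I_a$.

For the rest of Section~2 we fix $\mathcal F\in\mathcal U$. Item~\ref{i:min} holds by \ref{u:1}. The next lemma gives item~\ref{i:basin}.

\begin{lemma}\label{l:basin}
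The map $f_0$ has a hyperbolic attracting fixed point $Q_0$, and every stationary measure $m$ satisfies $m(W^s(Q_0))>1/2$.
\end{lemma}

\begin{proof}
By \ref{u:3} and \eqref{e:lambda}, $f_i(U_a)\subset K\subset U_a$ for $i\in I_a$. In particular $f_0$ is a contraction of $K$ into itself. Its fixed point $Q_0\in K$ has $\|Df_0(Q_0)\|<\varepsilon$ and $K\subset W^s(Q_0)$.

In one step, a point of $K$ stays in $K$ with probability at least $1-\eta$. Any other point lies in some $U_a$, and so enters $K$ with probability at least $p$. Stationarity gives
\[
m(K)\ge(1-\eta)\,m(K)+p\,(1-m(K)),
\]
that is, $m(K)\ge p/(p+\eta)>1/2$.
\end{proof}

\subsection{Synchronization, exponents and uniqueness}

Fix $\theta\in(0,1)$ with $\theta^\alpha>\lambda$.

\begin{lemma}\label{l:contract}
Let $x,y\in M$. For $\nu^+$-almost every $\omega$ there are a constant $C$ and an open set $V$ containing $x$ and $y$ such that
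\[
\Lip(f^n_\omega|V)\le C\theta^n\quad\text{for all }n\ge0.
\]
\end{lemma}

\begin{proof}
Put
\[
E_n=B(f^n_\omega(x),\delta)\cup B(f^n_\omega(y),\delta),\qquad
\Pi_n=\prod_{j=0}^{n-1}\Lip(f_{\omega_j}|E_j),\qquad \Pi_0=1.
\]
Both $E_n$ and $\Pi_n$ depend only on $\omega_0,\ldots,\omega_{n-1}$. By \eqref{e:cover}, $E_n$ lies in some $U_a$. Given these symbols, the next factor $\Lip(f_{\omega_n}|E_n)$ is therefore less than $\varepsilon$ with probability at least $p$, and it is always less than $L$. By \eqref{e:lambda} and induction,
\begin{equation}\label{e:moment}
\int\Pi_n^\alpha\,d\nu^+\le\lambda^n .
\end{equation}
Hence $\int\sum_n(\theta^{-n}\Pi_n)^\alpha\,d\nu^+\le\sum_n(\lambda/\theta^\alpha)^n<\infty$, and $C=\sup_n\theta^{-n}\Pi_n$ is almost surely finite.

Let $V=B(x,\delta/C)\cup B(y,\delta/C)$. We claim that $\Lip(f^n_\omega|V)\le\Pi_n$ for all $n$, which proves the lemma. For $n=0$ this is clear. If it holds for $n$, then $f^n_\omega(V)\subset E_n$ because $\Pi_n\le C$, and so it holds for $n+1$.
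\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Items \ref{i:min} and \ref{i:basin} were shown above.

Apply Lemma~\ref{l:contract} to the pairs $(q,y)$ with $y$ in a countable dense set. For almost every $\omega$ its conclusion holds for all these pairs. Let $W(\omega)$ be the union of the resulting sets $V$. It is open and dense, and $d(f^n_\omega(z),f^n_\omega(q))=O(\theta^n)$ for each $z\in W(\omega)$. This proves \ref{i:sync}, with an exponential rate.

Let $m,m'$ be stationary measures and $\varphi$ a continuous function. For every $n$,
\[
\int\varphi\,dm-\int\varphi\,dm'=\iiint\bigl(\varphi(f^n_\omega(x))-\varphi(f^n_\omega(y))\bigr)\,d\nu^+(\omega)\,dm(x)\,dm'(y).
\]
The right side tends to $0$ by Lemma~\ref{l:contract} and dominated convergence. So there is exactly one stationary measure. It is ergodic by uniqueness and has full support by minimality. This proves \ref{i:uniq} and \ref{i:erg}.

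Finally, for each $x$ and almost every $\omega$, Lemma~\ref{l:contract} gives $\|Df^n_\omega(x)\|\le C\theta^n$. By Fubini's theorem all fiber Lyapunov exponents are at most $\ln\theta<0$. This proves \ref{i:neg}.
\end{proof}

\subsection{The invariant graph}

\begin{proof}[Proof of Proposition~\ref{p:graph}]
By \eqref{e:moment}, for all $x,y\in M$,
\begin{equation}\label{e:back}
\int d\bigl(f^n_{\sigma^{-n}\omega}(x),f^n_{\sigma^{-n}\omega}(y)\bigr)^\alpha\,d\nu\le\lambda^n(\diam M)^\alpha .
\end{equation}
Let $X_n(\omega)=f^n_{\sigma^{-n}\omega}(q)$. Conditioning on $\omega_{-n-1}$ gives the same bound for $\int d(X_n,X_{n+1})^\alpha\,d\nu$. Summing as in Lemma~\ref{l:contract}, we find $d(X_n,X_{n+1})=O(\theta^n)$ almost surely. So $X_n$ has a limit $X$, whose graph is invariant since $X_{n+1}(\sigma\omega)=f_{\omega_0}(X_n(\omega))$. In the same way \eqref{e:back} shows that, for each $x$, almost surely $f^n_{\sigma^{-n}\omega}(x)\to X(\omega)$. Fubini's theorem and dominated convergence give $(f^n_{\sigma^{-n}\omega})_*m\to\delta_{X(\omega)}$. Averaging over $\omega$ shows that $X$ has law $m$.

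As $X$ is independent of $(\omega_i)_{i\ge0}$, Lemma~\ref{l:contract} applies to the pair $(q,X(\omega))$. So the graph attracts $q$, and with it all of $W(\omega)$. By the same independence, $\mu$ projects to the fully supported measure $\nu^+\times m$ on $\Sigma^+\times M$. For large $n$, the preimage under $F^n$ of a cylinder times a ball is the lift of a nonempty open subset of $\Sigma^+\times M$. Hence $\mu$ has full support.
\end{proof}

\section{The theorem as a criterion}\label{s:criterion}

Here we drop the assumption $\mathcal F\in\mathcal U$. The use of the threshold $1/2$ below is Homburg's idea. The other steps follow known lines: compare \cite{lej,barmal} for local contraction and \cite{new,mal} for the passage to almost sure synchronization.

\begin{proposition}
Let $\mathcal F\in\Diff^1(M)^{k+1}$, with positive probabilities, satisfy \ref{i:min}--\ref{i:neg} of Theorem~\ref{t:main}. Then it satisfies \ref{i:sync} and \ref{i:uniq}.
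\end{proposition}

\begin{proof}
Say that $\omega$ shrinks $E\subset M$ if $\diam f^n_\omega(E)\to0$.

We first find a ball that is shrunk with positive probability. The largest exponent equals $\lim_{T\to\infty}\frac1T\int\ln\|Df^T_\omega(x)\|\,d(\nu^+\times m)$, see \cite[Chapters~3 and~4]{via}. So this integral is negative for some $T$. By monotone convergence, for small $r$ the bounded function $\psi(\omega,x)=\ln\Lip(f^T_\omega|B(x,r))$ has negative integral as well. By Birkhoff's theorem, the sums $S_n=\sum_{j<n}\psi\circ(F^+)^{jT}$ tend to $-\infty$ on a set of positive measure. Hence there are $x$ and $C$ such that, for a set of $\omega$ of positive measure, $e^{S_n(\omega,x)}$ is bounded by $C$ and tends to $0$. For these $\omega$ the induction in Lemma~\ref{l:contract} gives $\Lip(f^{nT}_\omega|B(x,r/C))\le e^{S_n}$. The intermediate iterates contribute a bounded factor, so these $\omega$ shrink $B(x,r/C)$.

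By minimality, some composition maps a neighborhood of $Q_0$ into this ball. Take an open set $O$ with $\overline O\subset W^s(Q_0)$ and $m(O)>1/2$. An iterate of $f_0$ maps $O$ into that neighborhood. Thus $O$ is shrunk with some probability $c>0$.

By ergodicity there is a set $G\subset M$ with $m(G)=1$ such that the orbit of each point of $G$ almost surely visits $O$ with frequency $m(O)>1/2$. Let $x,y\in G$. Almost surely, $f^n_\omega(x)$ and $f^n_\omega(y)$ both lie in $O$ for infinitely many $n$. Let $A$ be the event that $\omega$ shrinks some neighborhood of $\{x,y\}$. At each of these times $n$,
\[
\nu^+(A\mid\omega_0,\ldots,\omega_{n-1})\ge c.
\]
By L\'evy's zero--one law, the left side converges almost surely to the indicator function of $A$. So $\nu^+(A)=1$. Since $m$ has full support, $G$ is dense. Fix $x\in G$, let $y$ run through a countable dense subset of $G$, and take for $W(\omega)$ the union of the open neighborhoods that are shrunk. This proves \ref{i:sync}.

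Let $m'$ be any ergodic stationary measure and $\varphi$ a continuous function. For almost every $\omega$, the time averages of $\varphi$ tend to $\int\varphi\,dm$ from $m$-almost every initial point, and to $\int\varphi\,dm'$ from $m'$-almost every initial point. Both measures have full support, so $W(\omega)$ contains a point of each kind. By \ref{i:sync} the two limits agree. Hence $m'=m$, and \ref{i:uniq} follows by ergodic decomposition.
\end{proof}

\end{document}
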